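# Stable Finite Approximation and the Topology of the Space of Reeb Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard metrics on Reeb graphs are strongly equivalent, so they define a single topology and a single completion. We determine both, for real valued functions and for maps to $\mathbb R^d$. The completion consists exactly of the Reeb spaces of continuous maps on Peano continua, and it is homeomorphic to Hilbert space. The space of finite connected Reeb graphs is homeomorphic to the space of finitely supported sequences. The main tool is an explicit variant of Mapper. At any resolution, it replaces an arbitrary continuous map by a finite complex of cubes, and it is Lipschitz stable with a universal constant and no additive error. We also realize interleavings, up to a constant factor, by homeomorphisms of the Menger curve, and we show that degree zero persistent homology detects compactness.

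## 1 Introduction

The Reeb graph [25] summarizes a real valued function by contracting each connected component of each level set to a point. Applied to a map into $\mathbb R^d$, the same construction gives the Reeb space. In data analysis both are usually approximated by Mapper [26], a finite complex built from a cover of the range.

Several metrics measure how these summaries respond to noise. Among them are the functional distortion distance [3], the interleaving distance [15, 23] and the edit distance [5]. Bauer, Munch and Wang [6] proved that the first two are strongly equivalent on Reeb graphs. Bauer, Bjerkevik and Fluhr [2] added the third and found the optimal constants. There is therefore one space of Reeb graphs, whichever metric is used.

The discussion in [6] points to convergence, completeness and the stability of Mapper as the next things to understand. The space of finite Reeb graphs is not complete, since one can keep attaching shorter and shorter leaves, and to our knowledge neither its topological type nor the geometric objects in its completion have been identified. Mapper is discontinuous in the function [16]. Its convergence to the Reeb space [23] gives stability only up to an additive error of the order of the resolution. Other stability results concern towers of covers [16] or, for $d=1$, a cover-dependent bottleneck distance [11]. For $d=1$, Reeb graphs can also be simplified by truncated smoothing [12].

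In this paper we address these questions in every dimension $d$, with no tameness assumptions.

* In Section 4 we show that the interleaving distance is a complete metric on the Reeb spaces of all continuous maps on Peano continua. It is strongly equivalent to the natural pseudo-distance on one fixed domain, the Menger curve.
* In Section 5 we construct a finite summary $M_t$ at each resolution $t$. It is within $52t$ of the Reeb space and satisfies $d_I(M_tf,M_tg)\le 32\|f-g\|_\infty$. In particular, the space of Section 4 is the completion of the space of piecewise linear (PL) Reeb spaces.
* In Section 6 we prove the main theorem. The completion is homeomorphic to $\ell^2$, and the space of PL Reeb spaces is homeomorphic to the subspace $\ell^2_f$ of finitely supported sequences. Thus finite connected Reeb graphs have a continuous, lossless vectorization whose inverse is continuous and defined on a whole vector space.
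* In Section 7 we show that a family of Reeb spaces is precompact exactly when its degree zero persistence modules are.

The closest earlier results on limits are the categorical completeness theorem of Cruz [13] and the completeness and precompactness theorems of Bauer, Gusel and Scoccola [4] for persistence modules. Ishiki [21] recently proved that the Gromov–Hausdorff space is homeomorphic to $\ell^2$. Our proof has the same classical outline, with domination followed by discrete approximation, but both steps need different constructions. The main difficulty is that joining two sheets of a Reeb space at even one point can move it a large distance.

## 2 Definitions

Fix $d\ge1$. We give $\mathbb R^d$ the maximum norm $|\cdot|$, so the open ball $B(\alpha,r)$ is a cube. For $U$ open and $\varepsilon>0$, let $U^\varepsilon=\bigcup_{y\in U}B(y,\varepsilon)$. Since $U$ is open, $U^\varepsilon$ also contains the closed $\varepsilon$-ball about each point of $U$.

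### 2.1 Reeb Spaces

A *Peano continuum* is a nonempty compact, connected, locally connected metrizable space. We use the following standard facts [28]. Components of its open subsets are open and path connected. It is a finite union of arbitrarily small Peano continua. Finite products and connected finite unions of Peano continua are Peano continua. A continuous surjection between Peano continua is *monotone* if its fibers are connected, and then preimages of connected sets are connected.

A *field* $(X,f)$ is a Peano continuum with a continuous map $f:X\to\mathbb R^d$. Two points are *joined over* $U$ if they lie in the same component of $f^{-1}(U)$. The *Reeb space* of the field is obtained by contracting each component of each fiber of $f$. By the monotone-light factorization theorem [28], it is again a field, the quotient map is monotone, and the induced map to $\mathbb R^d$ is *light*, meaning that its fibers are totally disconnected. Precomposing $f$ with a monotone map does not change the Reeb space.

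**Definition 1.** $\mathcal R_d$ is the set of light fields, up to function preserving homeomorphism. The subset $\mathcal F_d$ consists of the Reeb spaces of PL maps on finite connected simplicial complexes.

Thus $\mathcal F_1$ is the set of finite connected Reeb graphs. We often let a field stand for its Reeb space. If $R=(X,f)$ and $s\ge0$, we write $sR=(X,sf)$.

As in [3], let $d_f(x,x')$ be the infimum of $\operatorname{diam}f(\gamma)$ over paths $\gamma$ from $x$ to $x'$. This is a pseudometric, and it is continuous by local path connectedness. If $f$ is light, it is a metric. Indeed, paths with $\operatorname{diam}f(\gamma)\to0$ have a Hausdorff limit point, which is a connected subset of a fiber containing $x$ and $x'$.

### 2.2 Interleaving Distance

**Definition 2** ([15, 23]). For fields $(X,f)$ and $(Y,g)$, put $F(U)=\pi_0f^{-1}(U)$ and $G(U)=\pi_0g^{-1}(U)$. An *$\varepsilon$-interleaving* consists of maps
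$$\varphi_U:F(U)\to G(U^\varepsilon),\qquad \psi_U:G(U)\to F(U^\varepsilon),$$
natural in the open set $U$, whose two composites are the maps induced by $U\subseteq U^{2\varepsilon}$. The *interleaving distance* $d_I$ is the infimum of such $\varepsilon$.

This is a pseudometric on $\mathcal R_d$. It is *stable*: $d_I((X,f),(X,g))\le\|f-g\|_\infty$. For $d=1$ it agrees with the definition by intervals, because every open set is a disjoint union of intervals.

Replacing $\pi_0$ by $H_0$, with coefficients in $\mathbb Z/2$, gives the *linearization* of a field. Linearizations have an interleaving distance of their own, which is at most $d_I$. For $R=(X,f)$ and $0<a<b$, let $N_R(\alpha,a,b)$ be the number of components of $f^{-1}B(\alpha,b)$ that meet $f^{-1}B(\alpha,a)$. It is finite by compactness, and it is the rank of the corresponding map on $H_0$.

**Lemma 3.** *Suppose that the linearizations of $R$ and $S$ are $\varepsilon$-interleaved. Then every value of $S$ is within $\varepsilon$ of a value of $R$, and for $b-a>2\varepsilon$,*
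$$N_S(\alpha,a,b)\le N_R(\alpha,a+\varepsilon,b-\varepsilon).$$

*Proof.* If $U$ contains a value of $S$, the map of $S$ for $U\subseteq U^{2\varepsilon}$ is nonzero, so $U^\varepsilon$ contains a value of $R$. The map of $S$ for $B(\alpha,a)\subseteq B(\alpha,b)$ factors through the map of $R$ for $B(\alpha,a+\varepsilon)\subseteq B(\alpha,b-\varepsilon)$. ∎

### 2.3 Natural Pseudo-Distance

Let $\mu$ be the Menger curve.

**Theorem 4.** *Let $X$ be a Peano continuum.*

1. (Anderson, Wilson [1, 29].) *There is a monotone map $\mu\to X$.*
2. (Panagiotopoulos, Solecki [24].) *If $q,q':\mu\to X$ are monotone, there are homeomorphisms $h_n$ of $\mu$ with $qh_n\to q'$ uniformly.*

A *model* of $R\in\mathcal R_d$ is a map $\mu\to\mathbb R^d$ with Reeb space $R$. Models exist by part 1.

**Definition 5.** If $f$ and $g$ are models of $R$ and $S$, let
$$d_U(R,S)=\inf_{h\in\operatorname{Homeo}(\mu)}\|f-gh\|_\infty .$$

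This is the natural pseudo-distance [17] between $f$ and $g$. By part 2 it does not depend on the models, so it is a pseudometric on $\mathcal R_d$. If $d_U(R,S)<\varepsilon$, then every model of $R$ is within $\varepsilon$ of some model of $S$.

## 3 Absolute Retracts and Recognition Theorems

All spaces in this section are separable metric spaces. Such a space is an *absolute neighborhood retract* (ANR) if, whenever it is embedded as a closed subset, it is a retract of a neighborhood. A contractible ANR is an *absolute retract* (AR). Compact polyhedra and open subsets of ANRs are ANRs. So is a space that is locally an ANR, and so is a union of two closed ANRs whose intersection is an ANR [18, 19].

Two maps are *$\mathcal U$-close*, for an open cover $\mathcal U$ of the target, if their values at each point lie in a common member of $\mathcal U$. A family of sets is *discrete* if every point has a neighborhood meeting at most one of them.

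**Theorem 6** (Hanner [18]). *Suppose that for every $\varepsilon>0$ there are an ANR $\mathcal T$ and maps $\mathcal X\to\mathcal T\to\mathcal X$ whose composite is homotopic to the identity by a homotopy with tracks of diameter less than $\varepsilon$. Then $\mathcal X$ is an ANR.*

**Theorem 7** (Toruńczyk [27]). *Let $\mathcal X$ be a complete AR and $Q$ the Hilbert cube. Suppose that for every open cover $\mathcal U$ and every sequence of maps $g_k:Q\to\mathcal X$, there are maps $g_k'$, $\mathcal U$-close to $g_k$, whose images form a discrete family. Then $\mathcal X$ is homeomorphic to $\ell^2$.*

**Theorem 8** (Mogilski [22], in the corrected form of [7]). *An AR $\mathcal X$ is homeomorphic to $\ell^2_f$ if the following hold.*

1. *$\mathcal X$ is a countable union of finite-dimensional compact sets.*
2. *For every compact $C\subseteq\mathcal X$ and open cover $\mathcal U$, there is a map $\mathcal X\to\mathcal X$, $\mathcal U$-close to the identity, such that the closure of its image misses $C$.*
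3. *If $K$ is compact and finite-dimensional, $A\subseteq K$ is closed, and $g:K\to\mathcal X$ is continuous and injective on $A$, then $g$ is a uniform limit of embeddings that agree with it on $A$.*

We also need one result of real algebraic geometry.

**Theorem 9** (Brumfiel [10]). *The quotient of a compact semialgebraic set by a closed semialgebraic equivalence relation is homeomorphic to a compact semialgebraic set, and hence to a compact polyhedron.*

## 4 Interleavings and Homeomorphisms

We compare $d_I$ and $d_U$ in Lemmas 10 and 12, and then deduce completeness.

### 4.1 The Easy Direction

**Lemma 10.** *$d_U$ is the largest stable pseudometric on $\mathcal R_d$. In particular, $d_I\le d_U$.*

*Proof.* Given $f,g$ on $X$ and a monotone map $q:\mu\to X$, the maps $fq$ and $gq$ are models at distance $\|f-g\|_\infty$. So $d_U$ is stable. Any stable pseudometric is bounded by each term of the infimum in Definition 5. ∎

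### 4.2 The Hard Direction

Call a relation $Z\subseteq X\times Y$ *total* if it projects onto both factors. It is an *$\varepsilon$-correspondence* between $(X,f)$ and $(Y,g)$ if, in addition, the following holds for all $(x,y),(x',y')\in Z$ and all open $U$. If $x,x'$ are joined over $U$, then $y,y'$ are joined over $U^\varepsilon$, and likewise with $X$ and $Y$ exchanged.

The next lemma connects this notion with distortion conditions of Gromov–Hausdorff type, as used in [3, 6, 14].

**Lemma 11.** *Let $\varepsilon>0$.*

1. *An $\varepsilon$-correspondence $Z$ induces an $\varepsilon$-interleaving, and all $(x,y),(x',y')\in Z$ satisfy*
$$|f(x)-g(y)|\le\varepsilon,\qquad |d_f(x,x')-d_g(y,y')|\le2\varepsilon. \tag{1}$$
2. *A total relation satisfying (1) is a $4\varepsilon$-correspondence.*
3. *If $d_I<\varepsilon$, there is a $3\varepsilon$-correspondence.*

*Proof.* For part 1, send the component of a point to the component of any related point. This is well defined and natural, and the composites are as required. For (1), apply the definition to small neighborhoods of $f(x)$ and of the image of a path.

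For part 2, suppose that $x,x'$ are joined over $U$. Choose $x=x_0,\dots,x_k=x'$ in $f^{-1}(U)$ with $k\geq 1$ and $d_f(x_i,x_{i+1})<\varepsilon$, and related points $y=y_0,\dots,y_k=y'$. Then $d_g(y_i,y_{i+1})<3\varepsilon$, so $y_i$ and $y_{i+1}$ are joined over $B(f(x_i),4\varepsilon)\subseteq U^{4\varepsilon}$.

For part 3, take an $(\varepsilon-\delta)$-interleaving with $0<\delta<\varepsilon$. Let $[x]$ be the component of $x$ over $B(f(x),\delta)$, and define $[y]$ similarly. Relate $x$ to $y$ if $y\in\varphi[x]$ or $x\in\psi[y]$.

In either case, $y$ is joined to $\varphi[x]$ over $B(f(x),3\varepsilon)$. This is clear in the first case. In the second, $|f(x)-g(y)|<\varepsilon$, and $[x]$ and $\psi[y]$ are joined over $B(g(y),\varepsilon+\delta)$. Applying $\varphi$ shows that $\varphi[x]$ and $y$ are joined over $B(g(y),2\varepsilon)\subseteq B(f(x),3\varepsilon)$.

If now $x,x'$ are joined over $U$, then $[x],[x']$ are joined over $U^\delta$, so $\varphi[x],\varphi[x']$ are joined over $U^\varepsilon$. Hence $y,y'$ are joined over $U^{3\varepsilon}$. The other direction is symmetric. ∎

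The next proof couples two fields through a union of products, an idea taken from [2].

**Lemma 12.** $d_U\le12\,d_I$.

*Proof.* By Lemma 11, it suffices to show that an $\varepsilon$-correspondence $Z$ gives $d_U\le4\varepsilon$.

Fix $\eta>0$. Cover $X$ and $Y$ by finitely many Peano continua $X_i$ and $Y_j$ whose images have diameter less than $\eta$. Choose a finite $Z_0\subseteq Z$ whose projections meet all of them. Form $W$ from $X\sqcup Y$ by adding an arc from $x$ to $y$ for each $(x,y)\in Z_0$. Extend $f$ and $g$ linearly over the arcs to get a field $(W,k)$. By symmetry, it suffices to prove
$$d_U((X,f),(W,k))\le2\varepsilon+4\eta .$$

For each $j$, choose $(x_j,y_j)\in Z_0$ with $y_j\in Y_j$, and put $U_j=B(g(y_j),\varepsilon+2\eta)$. Consider the pairs $(x,y)\in Z_0$ for which $y$ lies in some $Y_l$ meeting $Y_j$. For such a pair, $y$ and $y_j$ are joined over $B(g(y_j),2\eta)$, so there is a path from $x_j$ to $x$ over $U_j$. Let $B_j$ be the union of one such path for each pair. Let $A_j$ be the union of $B_j$, $Y_j$ and the arcs ending in $Y_j$. Then $A_j$ is a Peano continuum, $A_j\cap X=B_j$, and $k(A_j)\subseteq U_j$. Put
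$$E=\{(x,x):x\in X\}\cup\bigcup_jA_j\times B_j\ \subseteq\ W\times X .$$
This is a Peano continuum. We check that both projections are monotone.

* The second projection has fiber $\{x\}\cup\bigcup_{j:\,x\in B_j}A_j$ over $x$. This is a union of connected sets containing $x$.
* The first projection has fiber $\{x\}\cup\bigcup_{j:\,x\in B_j}B_j$ over $x\in X$, which is connected for the same reason.
* Over $y\in Y$, or over an interior point of an arc ending at $y$, the first projection has fiber $\bigcup_{j:\,y\in Y_j}B_j$. If $y\in Y_l$, all these sets contain $x_l$.

The pullbacks of $k$ and $f$ to $E$ therefore have the same Reeb spaces as $k$ and $f$. They differ by at most $\operatorname{diam}U_j=2\varepsilon+4\eta$, and Lemma 10 applies. ∎

**Theorem 13.** *On $\mathcal R_d$, both $d_I$ and $d_U$ are complete separable metrics, and $d_I\le d_U\le12\,d_I$. In particular, two maps $f,g:\mu\to\mathbb R^d$ have isomorphic Reeb spaces if and only if $gh_n\to f$ uniformly for some homeomorphisms $h_n$.*

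*Proof.* Let $(X,f)$ and $(Y,g)$ be light fields at distance zero. For each $n$, Lemma 11 gives a total relation satisfying (1) with $\varepsilon=1/n$. A subsequence of the closures converges in the Hausdorff metric to a closed total relation satisfying (1) with $\varepsilon=0$. Since $d_f$ and $d_g$ are metrics, this relation is the graph of a function preserving bijection. The graph is compact, so the bijection is a homeomorphism.

If $d_U(R_k,R_{k+1})<2^{-k}$, choose models inductively with $\|f_k-f_{k+1}\|_\infty<2^{-k}$. The Reeb space of their uniform limit is the limit of the $R_k$. This proves completeness. Finally, $\mathcal R_d$ is a continuous image of the separable space $C(\mu,\mathbb R^d)$. ∎

From now on $\mathcal R_d$ carries the metric $d_I$. Passing to models shows that $(s,R)\mapsto sR$ is continuous for $s\ge0$. Also, $d_I(sR,sS)=s\,d_I(R,S)$.

## 5 A Lipschitz Stable Mapper

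Mapper jumps whenever a vertex or an edge appears. We give the vertices and edges weights, and realize them so that those of small weight have no effect at all.

### 5.1 Weighted Nerves

Let $V$ be a nonempty finite set with centers $\alpha_v\in\mathbb Z^d$ and symmetric weights $w_{uv}\in[0,1]$. Write $w_v=w_{vv}$. A *full path* is a sequence of one or more vertices in which all vertices and all consecutive pairs have weight $1$.

**Definition 14.** These data form a *weighted nerve* if one can assign to each $v$ an *anchor* $\hat v\in V$ so that, for all $u,v$:

* (W1) $w_{uv}\le w_u$ and $w_{v\hat v}=w_v$.
* (W2) There is a full path from $\hat u$ to $\hat v$.
* (W3) If $w_{uv}>0$, then $|\alpha_u-\alpha_v|\le16$, and some full path from $\hat u$ to $\hat v$ has all its centers within distance $16$ of $\alpha_u$.

The case $u=v$ is included. Let $D_v(s)$ be the closed cube with center $\alpha_v$ and radius $16+32s$, and put
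$$D_v=D_v(w_v),\qquad E_{uv}=D_u(w_{uv})\cap D_v\ \subseteq\ D_u\cap D_v .$$
If $w_{uv}>0$, then $E_{uv}$ contains $\alpha_u$.

For $0\le\theta\le\frac12$, form $P^\theta(w)$ from the disjoint cubes $\{v\}\times D_v$ with $w_v>\theta$ by identifying
$$(u,y)\sim(v,y)\quad\text{for every ordered pair with }w_{uv}>\theta\text{ and every }y\in E_{uv}.$$
Equip it with the map $(v,y)\mapsto y$, and write $P(w)=P^0(w)$. This space is connected by (W1) and (W2). Cutting along all the bounding hyperplanes makes it a finite polyhedron, on whose cells the map is affine and injective. Hence $P(w)\in\mathcal F_d$.

**Lemma 15.** *For $0\le\theta\le\frac12$, the natural map $P^\theta(w)\to P(w)$ is an isomorphism.*

*Proof.* If $w_z=1$ and $|\alpha_z-\alpha_u|\le16$, then
$$D_u(\tfrac12)\subseteq D_z. \tag{2}$$
So if $0<w_v\le\theta$, then $E_{v\hat v}=D_v\subseteq D_{\hat v}$. Define $\rho(v,y)=(\hat v,y)$ for such $v$, and $\rho(v,y)=(v,y)$ when $w_v>\theta$. In both cases $\rho(v,y)$ and $(v,y)$ represent the same point of $P(w)$. To see that $\rho$ gives an inverse, it remains to check that it respects the identifications.

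Let $w_{uv}>0$ and $y\in E_{uv}$. If $w_{uv}>\theta$, the identification is already present in $P^\theta(w)$. Otherwise $y\in D_u(\frac12)$. By (2), $y$ lies in every cube of the path in (W3), so $(\hat u,y)=(\hat v,y)$ in $P^\theta(w)$.

Moreover $\rho(v,y)=(\hat v,y)$ in $P^\theta(w)$. This holds by definition if $w_v\le\theta$. Otherwise it holds because $w_{v\hat v}=w_v>\theta$ and $y\in D_v\cap D_{\hat v}=E_{v\hat v}$. The same argument applies to $u$, so $\rho(u,y)=\rho(v,y)$. ∎

Write $V_+=\{v:w_v>\frac14\}$.

**Lemma 16.** *Let $w,w'$ be weighted nerves and $0<\delta\le\frac18$. Suppose that $\kappa:V_+\to V'$ and $\kappa':V'_+\to V$ preserve centers and satisfy*
$$w'_{\kappa u,\kappa v}\ge w_{uv}-\delta\quad(u,v\in V_+),\qquad w_{v,\kappa'\kappa v}\ge w_v-2\delta\quad(w_v>\tfrac12),$$
*together with the symmetric conditions. Then $d_I(P(w),P(w'))\le32\delta$.*

*Proof.* Put $\varepsilon=32\delta$. We use an elementary fact, which can be checked one coordinate at a time: a point within distance $r$ of each of two intersecting axis-parallel boxes is within distance $r$ of their intersection.

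For $v\in V_+$, each point of $D_v$ is within $\varepsilon$ of $D'_{\kappa v}$. By the fact just stated, if $w_{uv}>\frac14$, each point of $E_{uv}$ is within $\varepsilon$ of $E'_{\kappa u,\kappa v}$.

Identify $P(w)$ with $P^{1/4}(w)$. Let $\varphi_U$ send the component of $(v,y)$ over $U$ to the component of $(\kappa v,y')$ over $U^\varepsilon$, where $y'\in D'_{\kappa v}$ and $|y-y'|\le\varepsilon$. The admissible $y'$ form a nonempty convex subset of $U^\varepsilon$, so their choice is irrelevant.

Two points joined over $U$ are linked by finitely many moves of two kinds: following a path in some $D_v\cap U$, or making an identification at some $y\in E_{uv}\cap U$. For the first kind, project the path coordinatewise onto $D'_{\kappa v}$. For the second, choose $y'\in E'_{\kappa u,\kappa v}$. Neither move changes the image, so $\varphi_U$ is well defined. It is natural in $U$. Define $\psi$ symmetrically.

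By Lemma 15 with $\theta=\frac12$, every component over $U$ contains a point $(v,y)$ with $w_v>\frac12$. Then $\kappa v\in V'_+$. Put $u=\kappa'\kappa v$. The composite $\psi\varphi$ sends our component to that of a point $(u,y'')$ with $|y-y''|\le2\varepsilon$.

Since $w_{vu}\ge w_v-2\delta>0$, the point $y$ is within $2\varepsilon$ of both $D_v(w_{vu})$ and $D_u$. It is therefore within $2\varepsilon$ of some $z\in E_{vu}$. The segments $[y,z]\subseteq D_v$ and $[z,y'']\subseteq D_u$ join $(v,y)$ to $(u,y'')$ over $U^{2\varepsilon}$. The other composite is symmetric. ∎

### 5.2 The Weighted Nerve of a Field

Let $(X,f)$ be a field, and let $\beta(s)=\max\{0,\min\{1,2-s\}\}$. For $\alpha\in\mathbb Z^d$ and $p,x\in X$, define
$$m_\alpha(p,x)=\inf\{b: p,x\text{ are joined over }B(\alpha,b)\},$$
$$\lambda_{\alpha,p}(x)=\min\bigl\{\beta(|f(p)-\alpha|),\ \beta(m_\alpha(p,x)-2)\bigr\}.$$
Both are $1$-Lipschitz in $x$ with respect to $d_f$, and hence continuous.

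A *vertex* is a pair $v=(\alpha,C)$, where $C$ is a component of $f^{-1}B(\alpha,3)$ that meets $f^{-1}B(\alpha,2)$. Its center is $\alpha_v=\alpha$. There are finitely many vertices. The set $C\cap\{|f-\alpha|\le2\}$ is compact, so we can choose $p_v\in C$ minimizing $|f-\alpha|$. Put
$$\lambda_v=\lambda_{\alpha,p_v},\qquad w_{uv}=\max_{x\in X}\min\{\lambda_u(x),\lambda_v(x)\}.$$

The term $\beta(m_\alpha(p,x)-2)$ is the same for all $p\in C$, because $\max\{m_\alpha(p,x),3\}$ is. So $\lambda_v$ does not depend on the choice of $p_v$, and we have the following properties.

* (a) $\lambda_{\alpha,p}\le\lambda_v$ for all $p\in C$, and $\lambda_v(p_v)=w_v>0$.
* (b) At every $x$, some $\lambda_v(x)$ equals $1$. To see this, take $|f(x)-\alpha|<1$ and $p=x$ in (a).
* (c) The set $\{\lambda_v>0\}$ lies in the component $C_v$ of $f^{-1}B(\alpha_v,4)$ containing $C$.

Precomposing $f$ with a monotone map does not change the weights, so they depend only on the Reeb space.

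**Lemma 17.** *These weights form a weighted nerve, and $d_I(P(w),(X,f))\le52$.*

*Proof.* By (b), choose $\hat v$ with $\lambda_{\hat v}(p_v)=1$. This gives (W1). The finitely many closed sets $\{\lambda_z=1\}$ cover the connected space $X$, which gives (W2).

If $w_{uv}>0$, then $C_u$ and $C_v$ meet. So $|\alpha_u-\alpha_v|<8$, and the connected set $C_u\cup C_v$ lies over $B(\alpha_u,12)$. The sets $\{\lambda_z=1\}$ that meet it provide a full path from $\hat u$ to $\hat v$. By (c), their centers are within $16$ of $\alpha_u$. This gives (W3).

Relate $x$ to $(v,y)$ whenever $\lambda_v(x)>0$ and $y\in D_v$. This relation is total, and $|f(x)-y|<52$ for all $x\in C_v$ and $y\in D_v$. Let $x,x'$ be related in this way to $(v,y),(v',y')$.

Suppose that a path joins $x$ to $x'$ over $U$. The open sets $\{\lambda_z>0\}$ meeting it give a chain from $v$ to $v'$ in which consecutive pairs have positive weight. The cubes of this chain form a connected set over $U^{52}$.

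Conversely, suppose that $(v,y)$ and $(v',y')$ are joined over $U$. Then there is a chain from $v$ to $v'$ in which consecutive pairs have positive weight and all cubes meet $U$. The corresponding sets $C_z$ form a connected set over $U^{52}$ containing $x$ and $x'$.

So the relation is a $52$-correspondence, and Lemma 11 applies. ∎

Write $M(X,f)=P(w)$.

**Lemma 18.** *For any $f,g:X\to\mathbb R^d$, we have $d_I(M(X,f),M(X,g))\le32\|f-g\|_\infty$.*

*Proof.* By subdividing the segment from $f$ to $g$, we may assume that $0<\delta=\|f-g\|_\infty\le\frac18$. Use primes for the objects built from $g$. We have $|m_\alpha-m'_\alpha|\le\delta$, and so $|\lambda_{\alpha,p}-\lambda'_{\alpha,p}|\le\delta$.

Let $v=(\alpha,C)\in V_+$. Then $\lambda'_{\alpha,p_v}(p_v)>0$, so $|g(p_v)-\alpha|<2$. Hence $p_v$ belongs to a vertex $\kappa v$ of $g$ with center $\alpha$. By (a),
$$\lambda_v\le\lambda'_{\alpha,p_v}+\delta\le\lambda'_{\kappa v}+\delta .$$
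This gives the first condition of Lemma 16. Define $\kappa'$ symmetrically. For $w_v>\frac12$ we get $\lambda_v\le\lambda_{\kappa'\kappa v}+2\delta$, which gives the second. ∎

For $t>0$ define $M_t(R)=t\,M(t^{-1}R)$, and put $M_0(R)=R$.

**Theorem 19.** *For every $d$ and every $t>0$, the map $M_t$ takes $\mathcal R_d$ into $\mathcal F_d$ and satisfies*
$$d_I(M_tR,R)\le52t,\qquad d_I(M_tR,M_tS)\le32\,d_U(R,S)\le384\,d_I(R,S).$$
*The map $(t,R)\mapsto M_tR$ is continuous on $[0,\infty)\times\mathcal R_d$. In particular, $\mathcal R_d$ is the completion of $\mathcal F_d$.*

*Proof.* Rescale Lemmas 17 and 18, apply the latter to models, and use Theorem 13. Continuity for $t>0$ follows from that of $M$ and of scaling. At $t=0$ it follows from the first inequality. ∎

The complex $M_tR$ is built from $\sum_{\alpha\in\mathbb Z^d} N_R(t\alpha,2t,3t)$ cubes. This is at most the number of vertices of the ordinary Mapper for the cover $\{B(t\alpha,3t)\}$. By Lemma 3 applied to $t^{-1}R$, the number of cubes and their centers are locally bounded as functions of $(t,R)$ for $t>0$.

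## 6 The Topological Type

We now verify the hypotheses of Theorems 7 and 8. Throughout, $\mathcal X$ denotes either $\mathcal R_d$ or $\mathcal F_d$.

### 6.1 The Absolute Retract Property

Let $\mathcal W_n$ be the set of weighted nerves with $V=\{1,\dots,k\}$ for some $k\le n$ and with centers in $[-n,n]^d$. Put $\mathcal P_n=P(\mathcal W_n)\subseteq\mathcal F_d$.

**Lemma 20.** *$\mathcal P_n$ is homeomorphic to a compact polyhedron.*

*Proof.* There are finitely many choices of vertices, centers, anchors and simple paths. Condition (W3) says that either $w_{uv}=0$ or one of finitely many closed linear conditions holds. So $\mathcal W_n$ is a finite disjoint union of compact semialgebraic sets, one for each choice of vertices and centers.

The map $P$ is continuous on $\mathcal W_n$, by Lemma 16 with $\kappa$ and $\kappa'$ the inclusions. Hence the relation $P(w)\cong P(w')$ is closed, and $\mathcal P_n$ is homeomorphic to its quotient. By Theorem 9, it remains to show that the relation is semialgebraic.

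For a pair $(w,w')$, record the vertices, the centers, and which weights vanish. Record also, in each coordinate, the joint weak order of the endpoints of all cubes $D_u(w_{uv})$ and $D'_u(w'_{uv})$. This partitions $\mathcal W_n\times\mathcal W_n$ into finitely many semialgebraic sets. If two pairs have the same record, a product of $d$ increasing homeomorphisms of $\mathbb R$ carries all cubes of the first pair to those of the second. So one pair has isomorphic realizations exactly when the other does. The relation is therefore a union of sets of the partition. ∎

**Lemma 21.** *$\mathcal X$ is an AR.*

*Proof.* Let $\mathcal T=\bigcup_{n\ge1}\mathcal P_n\times[n,n+1]\subseteq\mathcal F_d\times\mathbb R$. Consecutive pieces are compact ANRs meeting in the ANR $\mathcal P_n\times\{n+1\}$. So $\mathcal T$ is locally an ANR, and hence an ANR. It contains $\mathcal P_n\times[n,\infty)$ for every $n$.

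Fix $t>0$. By the local bounds above, $\mathcal X$ is covered by open sets $O_i$ on which $M(t^{-1}R)\in\mathcal P_{n_i}$ for some $n_i$. Take a subordinate locally finite partition of unity $\chi_i$, and put $r=\sum_i n_i\chi_i$. Then
$$R\longmapsto\bigl(M(t^{-1}R),\,r(R)\bigr)$$
is a continuous map $\mathcal X\to\mathcal T$. Following it by $(S,r)\mapsto tS$ gives $M_t$. The homotopy $(M_s)_{0\le s\le t}$ stays in $\mathcal X$ and has tracks of diameter at most $104t$. By Theorem 6, $\mathcal X$ is an ANR. The homotopy $R\mapsto sR$, for $0\le s\le 1$, contracts it to a point. ∎

### 6.2 Stars and Peaks

We need small modifications that involve no choice of base point. A *star* $T$ is a finite wedge of segments with a function $h$ that vanishes at the center and rises linearly to a height $\ell_i\ge0$ on the $i$th leg. For $R=(X,f)$, let $R*T$ be the Reeb space of
$$X\times T\to\mathbb R^d,\qquad(x,z)\mapsto f(x)+h(z)e_1 .$$
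This depends only on $R$ and $T$, and it lies in $\mathcal F_d$ if $R$ does. Passing to models shows that it is jointly continuous in $R$ and the heights. Stability gives $d_I(R*T,R)\le\max_i\ell_i$.

Let $f_1$ be the first coordinate of $f$, and let $s>0$. Write $K_s(x)$ for the component of $x$ in $\{f_1\ge f_1(x)-s\}$. Call $x$ an *$s$-peak* if it maximizes $f_1$ on $K_s(x)$. Two $s$-peaks are *equivalent* if they have the same set $K_s$.

Let $\nu_s\ge1$ be the number of equivalence classes. It is unchanged by monotone maps, so it is a function on $\mathcal R_d$. For PL fields it counts the superlevel set $H_0$ bars longer than $s$, and part 2 of the next lemma is a form of the Künneth formula for persistence. For a star,
$$\nu_s(T)=\max\{1,\ \#\{i:\ell_i>s\}\}.$$

**Lemma 22.**

1. *For each $s$, the function $\nu_s$ is finite and locally bounded on $\mathcal R_d$.*
2. *$\nu_s(R*T)=\nu_s(R)\,\nu_s(T)$.*
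3. *For all $s,t>0$, $\nu_s(M_tR)$ is at most the number of cubes of $M_tR$.*

*Proof.* If two $s$-peaks have $d_f(x,x')<s$, each lies in the other's set $K_s$, so they are equivalent. Suppose that $d_I(R,S)<s/12$. By Lemma 11, inequivalent peaks of $S$ correspond to points of $R=(X,f)$ at mutual $d_f$-distance at least $s/2$. Compactness of $X$ bounds their number. This proves part 1.

For part 3, every peak in a cube lies on its top face in the direction $e_1$, and all peaks on one top face are equivalent.

For part 2, the set $K_s(x,z)$ contains $K_s(x)\times\{z\}$ and $\{x\}\times K_s(z)$. So if $(x,z)$ is a peak, then $x$ and $z$ are peaks. Conversely, let $x,z$ be peaks with values $a,b$ and sets $K=K_s(x)$, $L=K_s(z)$. We claim that
$$K_s(x,z)\subseteq K\times L. \tag{3}$$

By local connectedness, $O=\{f_1<a\}\cup(K\cap\{f_1>a-s\})$ is an open neighborhood of $K$ on which $f_1\le a$. Since $K$ is a component of the compact set $\{f_1\ge a-s\}$, that set has a relatively clopen subset $K'$ with $K\subseteq K'\subseteq O$. Choose $L\subseteq L'\subseteq O'$ in the same way.

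Put $\Sigma=\{f_1+h\ge a+b-s\}$. Then
$$\Sigma\cap(O\times O')\subseteq\{f_1\ge a-s\}\times\{h\ge b-s\}.$$
Hence $\Sigma\cap(K'\times L')$ is clopen in $\Sigma$ and contains $K_s(x,z)$. The projections of $K_s(x,z)$ are connected subsets of $K'$ and $L'$, which proves (3).

By (3), $(x,z)$ is a peak. Any equivalent peak lies in $K\times L$ and has value $a+b$, so its coordinates are equivalent to $x$ and $z$. Conversely, replacing one coordinate at a time by an equivalent peak preserves the class. So the classes in the product correspond bijectively to pairs of classes. ∎

**Lemma 23.** *For every open cover $\mathcal U$ of $\mathcal X$, there are maps $\sigma_n:\mathcal X\to\mathcal X$, each $\mathcal U$-close to the identity, such that the family $(\sigma_n(\mathcal X))_{n\ge1}$ is locally finite.*

*Proof.* Put
$$\tau(R)=\tfrac12\sup_{O\in\mathcal U}\min\{1,\ d_I(R,\mathcal X\setminus O)\}.$$
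This function is positive and $\frac12$-Lipschitz. The closed ball of radius $\tau(R)$ about $R$ lies in a member of $\mathcal U$. Let $\sigma_n(R)=R*T$, where $T$ has $n$ legs of height $\tau(R)$. Then $\sigma_n$ is continuous and $\mathcal U$-close to the identity.

Fix $S$ and suppose that $d_I(\sigma_nR,S)\le\tau(S)/2$. Then
$$\tau(S)\le\tau(R)+\tfrac12\bigl(\tau(R)+\tfrac12\tau(S)\bigr),$$
so $\tau(R)\ge\tau(S)/2$. With $s=\tau(S)/3$, Lemma 22 gives $\nu_s(\sigma_nR)\ge n$. Since $\nu_s$ is bounded near $S$, some neighborhood of $S$ meets only finitely many of the images. ∎

The last step records a parameter in the prime factors of the numbers $\nu_s$.

**Lemma 24.** *$\mathcal F_d$ satisfies condition 3 of Theorem 8.*

*Proof.* Let $g:K\to\mathcal F_d$ be injective on $A\ne K$, and let $\varepsilon>0$. Since $K$ is finite-dimensional, it has an embedding $(c_1,\dots,c_q):K\to\mathbb R^q$. After rescaling and translating, we may assume that $1>c_1>\dots>c_q>0$. Put $c_0=1$ and $c_{q+1}=0$.

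Choose a continuous $\tau:K\to[0,\varepsilon]$ vanishing exactly on $A$. For $k\notin A$, let
$$R(k)=M_{\tau(k)/52}\,g(k).$$
Write $K\setminus A$ as a union of nonempty compact sets $K_1,K_2,\dots$, finitely or infinitely many, with continuous functions $\chi_j:K\to[0,1]$ equal to $1$ on $K_j$. Choose them so that the supports $L_j$ of the $\chi_j$ are compact subsets of $K\setminus A$ and are locally finite there. Put $\ell_j=2^{-j}\tau\chi_j$, and choose $0<s_j<\min_{K_j}\ell_j$.

Inductively choose primes $p_{j,0}<\dots<p_{j,q}$ that exceed

* all primes chosen for smaller $j$;
* all numbers $\nu_s(R(k))$ with $k\in L_j$ and $s>0$;
* all numbers $\nu_{s_j}(g(a))$ with $a\in A$.

The last two families are bounded by compactness, using parts 3 and 1 of Lemma 22 and the local bound on the number of cubes.

Let $T_j(k)$ be the star with $p_{j,0}$ legs of height $\ell_j(k)$ and, for $1\le m\le q$, another $p_{j,m}-p_{j,m-1}$ legs of height $\ell_j(k)c_m(k)$. Then $\nu_s(T_j(k))=1$ for $s\ge\ell_j(k)$, and
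$$\nu_s(T_j(k))=p_{j,m}\quad\text{for }\ \ell_j(k)c_{m+1}(k)\le s<\ell_j(k)c_m(k). \tag{4}$$

Define $g'=g$ on $A$, and
$$g'(k)=R(k)*T_1(k)*T_2(k)*\cdots\qquad(k\notin A).$$
Stars of height zero have no effect, so this product is locally finite. It therefore defines a continuous map $K\setminus A\to\mathcal F_d$. Since $d_I(g'(k),g(k))\le2\tau(k)$, the map $g'$ is continuous on $K$ and within $2\varepsilon$ of $g$.

It remains to prove injectivity. If $k\in K_j$, then $\nu_{s_j}(g'(k))\ge p_{j,0}$, so $g'(k)\notin g(A)$.

Now let $k\notin A$, and let $j$ be the largest index with $\ell_j(k)>0$. Then $k\in L_j$. By Lemma 22,
$$\nu_s(g'(k))=\nu_s(R(k))\prod_{i\le j}\nu_s(T_i(k)),$$
and every factor other than $\nu_s(T_j(k))$ is smaller than $p_{j,0}$. The largest prime dividing any of these numbers is thus $p_{j,q}$, so $g'(k)$ determines $j$. By (4),
$$\sup\{s>0:\ p_{j,m}\text{ divides }\nu_s(g'(k))\}=\ell_j(k)c_m(k).$$
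Dividing by the value for $m=0$ recovers every $c_m(k)$, and hence $k$. So $g'$ is a continuous injection of a compact space, that is, an embedding. ∎

### 6.3 The Main Theorem

**Theorem 25.** *For every $d\ge1$, with the interleaving distance,*
$$\mathcal R_d\ \text{is homeomorphic to}\ \ell^2\qquad\text{and}\qquad\mathcal F_d\ \text{is homeomorphic to}\ \ell^2_f .$$
*In particular, the space of finite connected Reeb graphs is homeomorphic to $\ell^2_f$, and its completion to $\ell^2$, in each of the interleaving, functional distortion and edit distances.*

*Proof.* Both spaces are ARs by Lemma 21, and $\mathcal R_d$ is complete and separable by Theorem 13. Given an open cover, take the maps $\sigma_n$ of Lemma 23. By local finiteness, any compact set misses the closure of $\sigma_n(\mathcal X)$ for all large $n$.

Given maps $g_k:Q\to\mathcal R_d$, we can therefore choose $n_1<n_2<\cdots$ so that the compact sets $\sigma_{n_k}g_k(Q)$ are pairwise disjoint. They are also locally finite, so they form a discrete family. Theorem 7 applies.

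For $\mathcal F_d$, the first paragraph gives condition 2 of Theorem 8, and Lemma 24 gives condition 3. For condition 1, fix a finite connected complex and an integer bound on the values at its vertices. By stability, the resulting Reeb spaces form a Lipschitz image of a finite-dimensional cube. This image is compact and has finite Hausdorff dimension, so it has finite covering dimension [20]. Countably many such images cover $\mathcal F_d$.

The last assertion follows from the strong equivalences in [6, 2]. ∎

## 7 Relationship Between Compactness and Barcodes

Linearization forgets how the features of a Reeb space are attached to one another. It nevertheless detects compactness.

**Theorem 26.** *For $\mathcal A\subseteq\mathcal R_d$, the following are equivalent.*

1. *$\mathcal A$ has compact closure.*
2. *The linearizations of its members are totally bounded in their interleaving distance.*
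3. *The values of its members lie in one bounded set, and $\sup_{R\in\mathcal A}N_R(\alpha,a,b)<\infty$ for all $\alpha$ and $0<a<b$.*

*Proof.* Condition 1 implies condition 2 because linearization does not increase distances. To deduce condition 3 from condition 2, apply Lemma 3 to a finite net of radius less than $(b-a)/2$.

Assume condition 3 and fix $\varepsilon>0$. Cover the bounded set by finitely many cubes $B(\alpha,\varepsilon)$. For $(X,f)\in\mathcal A$, the components counted by $N(\alpha,\varepsilon,2\varepsilon)$ cover $X$ and have $d_f$-diameter at most $4\varepsilon$. So every member has a $4\varepsilon$-net $x_1,\dots,x_n$, with repetitions allowed and $n$ independent of the member.

The data $f(x_i)$ and $d_f(x_i,x_j)$ range over a bounded subset of a Euclidean space. Hence $\mathcal A$ splits into finitely many classes within which these data agree up to $\varepsilon$.

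For two members $(X,f)$ and $(Y,g)$ of a class, relate $x$ to $y$ if $d_f(x,x_i)\le4\varepsilon$ and $d_g(y,y_i)\le4\varepsilon$ for some $i$. This total relation satisfies (1) with $9\varepsilon$ in place of $\varepsilon$. By Lemma 11, the two members are within $36\varepsilon$. So $\mathcal A$ is totally bounded, and Theorem 13 completes the proof. ∎

For finite Reeb graphs, the interleaving distance between linearizations is equivalent to the bottleneck distance between degree zero level set barcodes [8, 9]. Theorem 26 thus gives a compactness converse to bottleneck stability: every sequence of finite connected Reeb graphs whose barcodes are Cauchy has a subsequence converging in $\mathcal R_1$.

## 8 Discussion

We have identified the limits of finite Reeb graphs and Reeb spaces, the precompact families, and the topology of the spaces they form. Transporting the linear structure of $\ell^2_f$ gives continuous weighted averages of finite connected Reeb graphs that are again finite. By Lemma 21, every continuous family of Reeb spaces over a closed subset of a metric space extends to the whole space.

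The homeomorphisms of Theorem 25 are not explicit, and we claim no metric control on them. The map $M_t$ is explicit, but we have not optimized its constants or studied algorithms for it. It would be useful to know whether a finite approximation can be $1$-Lipschitz for $d\ge2$. The constant $12$ in Theorem 13 is also unlikely to be optimal, given the sharp constant $5$ for the universal distance on graphs [2]. Finally, the higher Menger compacta suggest versions of Theorems 13 and 25 for summaries that retain higher homotopy information about the fibers.
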